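# Event and time asymptotic mean stationarity without the ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nieuwenhuis (2013) proved that a point process on the line is asymptotically mean stationary under event shifts if and only if it is so under time shifts, provided the conditional mean gap, respectively the conditional intensity, is finite. He also expressed each limit law in terms of the other. We give a short, self-contained proof of the full theorem. It uses no ergodic theorem, no coupling and no result of Palm theory. The ingredients are the parallelogram law and three identities, each obtained by cutting an integral or a sum in two ways.

## 1. The theorem

Let $\Omega$ be the space of locally finite sets $\varphi\subset\mathbb R$ that are unbounded above and below, with the usual $\sigma$-field. Label the points of $\varphi$ as
$$\dots<T_{-1}<T_0\le 0<T_1<T_2<\dots$$
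Let $\alpha=T_1-T_0$, and let $N$ be the number of points in $(0,1]$. The *time shifts* are $\theta_t\varphi=\varphi-t$, and the *event shifts* are $\eta_n\varphi=\varphi-T_n(\varphi)$. Relabelling the points after a shift gives
$$T_n\circ\theta_t=T_{n+k}-t\quad\text{and}\quad \eta_n\circ\theta_t=\eta_{n+k}\qquad\text{on }\{T_k\le t<T_{k+1}\}.\tag{1}$$
In particular, $\eta_n\circ\eta_k=\eta_{n+k}$.

All sets and functions below are measurable. A function $w$ is *invariant* if $w\circ\eta_1=w$ everywhere. This is equivalent to $w\circ\theta_t=w$ for all $t$. Indeed, $w\circ\eta_1=w$ gives $w\circ\eta_{k+1}=w\circ\eta_k$, and hence $w\circ\eta_k=w$, for all $k\in\mathbb Z$. Then $w\circ\theta_t=w\circ\eta_1\circ\theta_t=w$ by (1). The converse holds because $\eta_1\varphi$ is a translate of $\varphi$.

Let $\mathcal I$ be the $\sigma$-field of invariant sets. We write $\mu(f)=\int f\,d\mu$. For $f\ge0$, the conditional expectation $\mu(f\mid\mathcal I)$ takes values in $[0,\infty]$.

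A law on $\Omega$ is *time-stationary* if every $\theta_t$ preserves it, and *event-stationary* if $\eta_1$ preserves it. An event-stationary law is carried by $\{T_0=0\}$, since $\eta_1$ maps into that set. Define the averages
$$A_xf=\frac1x\int_0^x f\circ\theta_y\,dy,\qquad B_nf=\frac1n\sum_{i=1}^n f\circ\eta_i .$$
For laws $P,Q,R$ on $\Omega$, we say that

- $P$ is *event-asymptotically mean stationary* (EAMS) with limit $Q$ if $P(B_n1_D)\to Q(D)$ as $n\to\infty$, for every set $D$;
- $P$ is *time-asymptotically mean stationary* (TAMS) with limit $R$ if $P(A_x1_D)\to R(D)$ as $x\to\infty$, for every set $D$.

The *Palm distribution* of a time-stationary law $R$ is defined when $\lambda=R(N)$ is finite, by
$$R^0(f)=\frac1\lambda\, R\Big(\sum_{i=1}^N f\circ\eta_i\Big).$$
An event-stationary law $Q$ is *pseudo-ergodic* if $Q(\alpha\mid\mathcal I)$ is a.s. constant.

**Theorem** (Nieuwenhuis [11, Theorem 4.2]). *For every law $P$ on $\Omega$, the following are equivalent.*

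**(E)** *$P$ is EAMS with a limit $Q$, and $\bar\alpha:=Q(\alpha\mid\mathcal I)\in(0,\infty)$ $Q$-a.s.*

**(T)** *$P$ is TAMS with a limit $R$, and $\bar N:=R(N\mid\mathcal I)\in(0,\infty)$ $R$-a.s.*

*In that case, for all $f\ge0$,*
$$R(f)=Q\Big(\frac1{\bar\alpha}\int_0^{\alpha}f\circ\theta_y\,dy\Big),\qquad Q(f)=R\Big(\frac{f\circ\eta_0}{\alpha\,\bar N}\Big),\tag{2}$$
*and*
$$\bar N=\frac1{\bar\alpha}=R\Big(\frac1\alpha\,\Big|\,\mathcal I\Big)\qquad\text{a.s. under each of }P,\ Q,\ R.\tag{3}$$
*Moreover, $Q$ is the Palm distribution of $R$ if and only if $Q$ is pseudo-ergodic.*

In [11], the objects $\Omega,\alpha,Q,R$ are called $M^\infty,\alpha_0,P_{es},P_{ts}$. There the TAMS limit is a priori a law on a larger space. This changes nothing, because $\Omega$ is shift-invariant and carries $P$. Neither $Q(\alpha)$ nor $R(N)$ is assumed finite.

## 2. Earlier proofs, and what is new

The correspondence between time-stationary and event-stationary laws goes back to Kaplan [7], Ryll-Nardzewski [12] and Slivnyak [15]. For asymptotic mean stationarity in general, see Gray and Kieffer [6]. Cesàro limit theorems linking the two kinds of shift appear in [5, 10, 14, 17], and a related equivalence is [4, Theorem 13.4.VI]. I know of two routes to the theorem.

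**The pathwise route** is the proof in [11]. It applies Birkhoff's pointwise ergodic theorem both to the map $\eta_1$ and to the flow $(\theta_t)$. Some of the functions involved are unbounded and, under the hypotheses, only conditionally integrable. The almost sure limits are transferred to $P$ and evaluated along random indices and random times. They are then multiplied together and integrated.

**The coupling route** starts from the shift-coupling theorems in discrete and continuous time [1, 16]. These show that two laws agree on $\mathcal I$ exactly when their Cesàro averages merge in total variation. This is combined with the "randomized origin" Palm duality between stationary laws; see Thorisson [17, 18].

**What is new here is the proof.** Like the coupling route, it compares laws on $\mathcal I$. The main point is that one elementary observation, Lemma 1, does all the asymptotic work, for both kinds of shift at once. It replaces the two pointwise ergodic theorems of the first route and the two shift-coupling theorems of the second. The rest consists of exact identities with bounded boundary terms. So there are no limits along random indices, no estimate for an incomplete last gap, and no localization to obtain integrability.

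Only basic measure theory is assumed: the convergence theorems, Tonelli's theorem, conditional expectation and completeness of $L^2$.

The statements of Lemmas 2 and 3 are known, and both are proved here in full. Lemma 2 is [11, Theorem 4.1], where it is deduced from Birkhoff's theorem. Its uniformity clause is known from shift-coupling, and was also obtained in discrete time from Krengel's stochastic ergodic theorem [13]. Lemma 3 is a form of the classical Palm identities. The equality of the two invariant $\sigma$-fields, proved in Section 1, is [10, Lemma 2].

The convex combinations in Lemma 1 are a standard device associated with Mazur [9] and Komlós [8]. I use the Hilbert space form in [2, §2.1]. A similar minimal-norm idea underlies Garrett Birkhoff's proof of the mean ergodic theorem [3].

## 3. Asymptotically invariant functions

**Lemma 1.** *Let $\mu,\nu$ be finite measures that agree on $\mathcal I$. Let $g_n:\Omega\to[0,1]$ satisfy $g_n\circ\eta_1-g_n\to0$ at every point. Then $\mu(g_n)-\nu(g_n)\to0$.*

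*Proof.* Suppose not. After passing to a subsequence and possibly exchanging $\mu$ and $\nu$, we have $\mu(g_n)-\nu(g_n)\ge\varepsilon>0$ for all $n$.

Let $K_n$ be the set of finite convex combinations of $g_n,g_{n+1},\dots$. Let $d_n=\inf_{h\in K_n}\|h\|^2$, with the norm of $L^2(\mu+\nu)$. The $d_n$ increase to a finite limit $d$. Choose $h_n\in K_n$ with $\|h_n\|^2\le d+1/n$. For $m\ge n$ we have $(h_m+h_n)/2\in K_n$, so
$$\|h_m-h_n\|^2=2\|h_m\|^2+2\|h_n\|^2-\|h_m+h_n\|^2\le4\,(d+1/n-d_n)\longrightarrow0 .$$
Hence some subsequence of $(h_n)$ converges $(\mu+\nu)$-a.e. Define $h$ at every point as the upper limit along this subsequence. By bounded convergence, $\mu(h)-\nu(h)\ge\varepsilon$.

On the other hand, at every point,
$$|h_n\circ\eta_1-h_n|\le\sup_{k\ge n}|g_k\circ\eta_1-g_k|\longrightarrow0 .$$
So $h$ is invariant, and therefore $\mu(h)=\nu(h)$. This is a contradiction. ∎

The lemma assumes neither stationarity nor absolute continuity. This matters because $P$ can be singular to its limit law.

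**Lemma 2.** *$P$ is TAMS with limit $R$ if and only if $R$ is time-stationary and $R=P$ on $\mathcal I$. Likewise, $P$ is EAMS with limit $Q$ if and only if $Q$ is event-stationary and $Q=P$ on $\mathcal I$. In both cases the convergence is uniform over sets.*

*Proof.* We have $(A_xf)\circ\theta_t=A_x(f\circ\theta_t)$ and $(B_nf)\circ\eta_1=B_n(f\circ\eta_1)$. For $0\le f\le1$,
$$|(A_xf)\circ\theta_t-A_xf|\le |t|/x,\qquad |(B_nf)\circ\eta_1-B_nf|\le1/n.\tag{4}$$
Integrating against $P$ shows that a limit law is stationary. It agrees with $P$ on $\mathcal I$ because both averages fix invariant functions.

Conversely, let $R$ be time-stationary and equal to $P$ on $\mathcal I$. Take any $x_n\to\infty$ and any sets $D_n$, and put $g_n=A_{x_n}1_{D_n}$. By (4) with $t=T_1(\varphi)$, we have $|g_n\circ\eta_1-g_n|\le T_1/x_n\to0$. By stationarity, $R(g_n)=R(D_n)$. Lemma 1 now gives $P(g_n)-R(D_n)\to0$, which is the required uniform convergence. For $Q$, use $g_n=B_n1_{D_n}$ in the same way. ∎

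## 4. Three identities

For $f\ge0$, define the integral up to the next event and the sum over the next unit of time:
$$Jf=\int_0^{T_1}f\circ\theta_y\,dy,\qquad Sf=\sum_{i=1}^{N}f\circ\eta_i .$$
Thus $J1=T_1$ and $S1=N$. If $w\ge0$ is invariant, then $J(wf)=w\,Jf$ and $S(wf)=w\,Sf$.

**Lemma 3.** *Let $f\ge0$, and let $w\ge0$ be invariant. For every event-stationary law $Q$, every time-stationary law $R$ and every $t\in\mathbb R$:*

(a) $Q\big(w\,J(f\circ\theta_t)\big)=Q(w\,Jf)$;

(b) $R\big(w\,S(f\circ\eta_1)\big)=R(w\,Sf)$;

(c) $R(w\,Sf)=R\big(w\,(f\circ\eta_0)/\alpha\big)$.

*Proof.* By monotone convergence we may assume that $f$ and $w$ are bounded. In each case we give an identity
$$H+u=v+H\circ\sigma,$$
where $u,v\ge0$, the function $H$ is bounded, and the shift $\sigma$ preserves the law in question. Multiply by $w=w\circ\sigma$ and integrate. The two terms containing $H$ have the same finite integral, so $wu$ and $wv$ have the same integral.

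(a) Let $H=\int_0^t f\circ\theta_y\,dy$, an oriented integral if $t<0$. Cutting $\int_0^{T_1+t}f\circ\theta_y\,dy$ at $t$, or at $T_1$, gives
$$H+J(f\circ\theta_t)=Jf+H\circ\eta_1 .$$

(b) Let $H=f\circ\eta_1$. Since $T_N\le1<T_{N+1}$, (1) gives $H\circ\theta_1=f\circ\eta_{N+1}$. Splitting off the first term, or the last term, of $\sum_{i=1}^{N+1}f\circ\eta_i$ gives
$$H+S(f\circ\eta_1)=Sf+H\circ\theta_1 .$$

(c) Let $g=(f\circ\eta_0)/\alpha$. By (1), $g\circ\theta_y=(f\circ\eta_i)/(T_{i+1}-T_i)$ for $T_i\le y<T_{i+1}$. So its integral over that gap is $f\circ\eta_i$. In particular, $H=Jg\le f\circ\eta_0$ is bounded. Cutting $\int_0^{T_{N+1}}g\circ\theta_y\,dy$ at $T_1$, or at $1$, gives
$$H+Sf=A_1g+H\circ\theta_1 .$$
Finally, $R(w\,A_1g)=R(wg)$ by Tonelli's theorem and stationarity. ∎

## 5. Proof of the theorem

Throughout, $w\ge0$ is an arbitrary invariant function. When (E) or (T) is assumed, we take a version of $\bar\alpha$, respectively $\bar N$, with all its values in $(0,\infty)$.

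**(E) implies (T).** By Lemma 2, $Q$ is event-stationary and equals $P$ on $\mathcal I$. Define a measure $R$ by
$$R(f)=Q(Jf/\bar\alpha).$$
Since $T_1=\alpha$ $Q$-a.s., this is the first formula in (2). We have
$$R(w)=Q(w\alpha/\bar\alpha)=Q(w)=P(w),$$
so $R$ is a probability measure equal to $P$ on $\mathcal I$. It is time-stationary by Lemma 3(a). By Lemma 2, $P$ is TAMS with limit $R$.

Now apply Lemma 3(c) with $f=1$, and note that $J(1/\alpha)=1$ $Q$-a.s. This gives
$$R(wN)=R(w/\alpha)=Q(w/\bar\alpha)=R(w/\bar\alpha).$$
Thus (3) holds $R$-a.s., and (T) follows. The exceptional set in (3) is invariant, so it is also null for $P$ and $Q$.

**(T) implies (E).** By Lemma 2, $R$ is time-stationary and equals $P$ on $\mathcal I$. Define a measure $Q$ by
$$Q(f)=R(Sf/\bar N).\tag{5}$$
By Lemma 3(c), this is the second formula in (2). We have
$$Q(w)=R(wN/\bar N)=R(w)=P(w),$$
so $Q$ is a probability measure equal to $P$ on $\mathcal I$. It is event-stationary by Lemma 3(b). By Lemma 2, $P$ is EAMS with limit $Q$.

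Since $\alpha\circ\eta_0=\alpha$, the second formula in (2) gives
$$Q(w\alpha)=R(w/\bar N)=Q(w/\bar N).$$
Thus $\bar\alpha=1/\bar N$ $Q$-a.s., and (E) follows.

Limits are unique, so (2), (3) and (5) all hold for the same pair $Q,R$.

**The Palm distribution.** Apply (5) to $\bar Nf$ and use (3):
$$R(Sf)=Q(f/\bar\alpha),\qquad\text{and in particular}\qquad\lambda=Q(1/\bar\alpha).$$
So when $\lambda<\infty$, the law $R^0$ has density $1/(\lambda\bar\alpha)$ with respect to $Q$. If $R^0=Q$, then $\bar\alpha=1/\lambda$ a.s. Conversely, if $\bar\alpha$ is a.s. constant, then $\lambda=1/\bar\alpha<\infty$ and $R^0=Q$. This also shows that pseudo-ergodicity is equivalent to $\lambda\bar\alpha=1$ a.s., the form used in [11]. ∎

## 6. Remarks

These remarks are not needed for the proof.

**Mode of convergence.** By Lemma 2, both limits in the theorem hold in total variation. The argument does not give almost sure convergence of the path averages. That is a separate result [11, Theorem 4.3], which contains Birkhoff's theorem for indicators.

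**The finiteness conditions cannot be weakened.** The same lemmas show that if $P$ is both EAMS and TAMS, with limits $Q$ and $R$, then (E) and (T) hold.

To see this, let $u=\min(1,1/\alpha)$ and $w=R(u\mid\mathcal I)\in(0,1]$. Since $Q=R$ on $\mathcal I$, the finite measures $u\,dR$ and $w\,dQ$ agree on $\mathcal I$. Let $f\ge0$ be bounded. By Lemma 3(b) and (c), $R((f\circ\eta_i)/\alpha)$ does not depend on $i\ge0$. Also $Q(w\,B_nf)=Q(wf)$. So Lemma 1 gives
$$Q(wf)=\lim_{n\to\infty}R(u\,B_nf)\le R\big((f\circ\eta_0)/\alpha\big).$$
Letting $f$ increase to $\alpha$ yields $Q(w\bar\alpha)\le1$, so $\bar\alpha<\infty$ a.s. Positivity of $\bar\alpha$ is automatic because $\alpha>0$. Hence (E) holds, and so does (T).

For example, take a point at the origin and i.i.d. gaps of infinite mean. This law is event-stationary, hence EAMS. It is ergodic, so $\bar\alpha=\infty$, and it is not TAMS. The informal statement "EAMS if and only if TAMS" therefore needs the conditions in the theorem.

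## References

1. D. J. Aldous and H. Thorisson, Shift-coupling, *Stochastic Process. Appl.* 44 (1993), 1–14.
2. M. Beiglböck, W. Schachermayer and B. Veliyev, A short proof of the Doob–Meyer theorem, *Stochastic Process. Appl.* 122 (2012), 1204–1209; arXiv:1012.5292.
3. G. Birkhoff, The mean ergodic theorem, *Duke Math. J.* 5 (1939), 19–20.
4. D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. II, 2nd ed., Springer, 2008.
5. P. W. Glynn and K. Sigman, Uniform Cesàro limit theorems for synchronous processes with applications to queues, *Stochastic Process. Appl.* 40 (1992), 29–43.
6. R. M. Gray and J. C. Kieffer, Asymptotically mean stationary measures, *Ann. Probab.* 8 (1980), 962–973.
7. E. L. Kaplan, Transformations of stationary random sequences, *Math. Scand.* 3 (1955), 127–149.
8. J. Komlós, A generalization of a problem of Steinhaus, *Acta Math. Acad. Sci. Hungar.* 18 (1967), 217–229.
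9. S. Mazur, Über konvexe Mengen in linearen normierten Räumen, *Studia Math.* 4 (1933), 70–84.
10. G. Nieuwenhuis, Bridging the gap between a stationary point process and its Palm distribution, *Statist. Neerlandica* 48 (1994), 37–62.
11. G. Nieuwenhuis, Asymptotic mean stationarity and absolute continuity of point process distributions, *Bernoulli* 19 (2013), 1612–1636; arXiv:1312.2726.
12. C. Ryll-Nardzewski, Remarks on processes of calls, *Proc. Fourth Berkeley Symp. Math. Statist. Probab.*, Vol. 2 (1961), 455–465.
13. A. Schönhuth, The ergodic decomposition of asymptotically mean stationary random sources, arXiv:0804.2487.
14. K. Sigman, *Stationary Marked Point Processes: An Intuitive Approach*, Chapman & Hall, 1995.
15. I. M. Slivnyak, Some properties of stationary flows of homogeneous random events, *Theory Probab. Appl.* 7 (1962), 336–341.
16. H. Thorisson, Shift-coupling in continuous time, *Probab. Theory Related Fields* 99 (1994), 477–483.
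17. H. Thorisson, On time- and cycle-stationarity, *Stochastic Process. Appl.* 55 (1995), 183–209.
18. H. Thorisson, *Coupling, Stationarity, and Regeneration*, Springer, 2000.
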